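\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Domain-Wall Response of Phase-Separating Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear response of a phase-separating system to a random field is
computed from the noiseless Cahn-Hilliard equation, with no closure
approximation. For smooth walls of size $L\to\infty$ and normal velocity $v$,
we prove that the time-averaged wall response in dimension $d=2$ is an explicit
constant times the integral of $|v|^{-1/3}$ along the walls, per unit area. It
is thus of order $L^{-1/3}$, much larger than the laws $\ln L/L$ and $L^{-1/2}$
proposed so far. In $d=3$ it is of order $\ln L/L$, again with an exact
amplitude, and for $d>3$ it is at most of order $1/L$. Carried over to a quench
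by the scaling hypothesis, the two-dimensional law is a decay as $t^{-1/9}$. A
capillary-wave model indicates that thermal noise eventually turns this into
$t^{-1/5}$.
\end{abstract}

\maketitle

\section{Introduction}

Coarsening is the simplest way in which a system can age, and it serves as the
reference against which glasses are judged. The two are told apart by the
integrated response $M(t,t_w)$ to a field switched on at time $t_w$. In
mean-field glasses the slow degrees of freedom make a finite contribution to
$M$~\cite{ck}. In a coarsening system their contribution $M_{ag}$ comes from the
domain walls, and disappears as the domain size $L(t)$
grows~\cite{barrat,franz}. To use this criterion at finite times, one must know
how fast it disappears.

Berthier, Barrat and Kurchan~\cite{bbk} proposed that $M_{ag}\sim\ln L/L$ for
$d=2$ and $M_{ag}\sim1/L$ for $d>2$. They obtained this for a non-conserved
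order parameter, within a closure of the Ohta-Jasnow-Kawasaki type~\cite{ojk}.
They extended it by a physical argument to the conserved case, which is the one
they simulated.

Later simulations showed that such closures underestimate the response of the
two-dimensional Ising model~\cite{clz}. Corberi, Castellano, Lippiello and
Zannetti~\cite{cclz,review} put forward a phenomenological formula for both
dynamics, supported by simulations and by a roughening argument. It gives
$L^{-1/2}$ in $d=2$, and $1/L$ with logarithmic corrections in $d=3$. For
conserved dynamics in $d=2$ this is a decay as $t^{-1/6}$. Henkel, Paessens and
Pleimling~\cite{hpp} also related the non-conserved response to roughening, and
argued that its leading term does not depend on $t_w$. To our knowledge, the
wall response of the Cahn-Hilliard equation has not been derived from the
equation itself in any dimension $d\ge2$.

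In this paper we give such a derivation. The controlling quantity turns out to
be the velocity of the wall, because a wall that has advanced by its own width
meets a new sample of the random field. This effect is familiar for interfaces
driven through quenched disorder~\cite{chauve}. Here it selects the length
$L^{2/3}$ and the time $L^2$, and gives $M_{ag}\sim L^{-1/3}$ in $d=2$, in
disagreement with both earlier laws. In $d=3$ we confirm the logarithmic
correction anticipated in Ref.~\cite{cclz}, and determine its power and its
amplitude.

The model is defined in Section~\ref{definitions}. The result is stated in
Section~\ref{late} and proved in Section~\ref{analytic}.
Section~\ref{discussion}, which is not part of the proof, deals with its
interpretation, with thermal noise and with published data.

\section{Models and definitions}
\label{definitions}

We use the free energy and the conserved dynamics of Ref.~\cite{bbk},
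\begin{equation}
F[\phi]=\int d^dx\Big[\tfrac12|\nabla\phi|^2+\tfrac14\phi^4-\tfrac12\phi^2-h\phi\Big],
\qquad
\frac{\partial\phi}{\partial t}=\nabla^2\frac{\delta F}{\delta\phi},
\label{ch}
\end{equation}
in a volume $V$ with periodic or no-flux boundary conditions. As in the
analytic part of that work, the temperature is zero. A flat wall has the profile
$\theta(z)=\tanh(z/\sqrt2)$ and the tension
$\sigma=\int\theta'^2dz=2\sqrt2/3$. The $L^2$ scalar product and norm are
written $(\cdot,\cdot)$ and $\|\cdot\|$.

The random field needs a short-distance cutoff. Let $\rho\ge0$ be a smooth
radial function with compact support and unit integral, and let
$\rho_y(x)=\rho(x-y)$. For $t>t_w$ we apply the static field $h$ obtained by
convolving $\rho$ with a white noise of amplitude $h_0$. The integrated response
is
\begin{equation}
M(t,t_w)=\lim_{h_0\to0}\frac{\overline{(h,\phi(t))}}{h_0^2V}
=\frac1V\int d^dy\,(\rho_y,\psi(t)).
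\end{equation}
Here $\psi$ is the linear response to the single bump $\rho_y$,
\begin{equation}
\partial_t\psi=\nabla^2(H\psi-\rho_y),\qquad \psi(t_w)=0,\qquad
H=-\nabla^2+3\phi^2-1,
\label{lin}
\end{equation}
and $\phi$ now denotes the unperturbed solution. In a single phase $H$ reduces
to $H_0=-\nabla^2+2$. We set
\begin{equation}
g=H_0^{-1}\rho_y,\qquad M_{eq}=\frac1V\int d^dy\,(\rho_y,g),\qquad
M_{ag}=M-M_{eq}.
\end{equation}

Three functions will appear in the result. The force exerted by a bump on a flat
wall at distance $z$, and its autocorrelation, are
\begin{equation}
\Theta(z)=\int d^dx\,\theta'(z+x_1)\rho(x),\qquad
\Xi(z)=\int dz'\,\Theta(z')\Theta(z'+z).
\end{equation}
Capillary waves relax at the rate $\sigma|k|^3/2$~\cite{bray,jz}, and the
local response of a wall in $d=2$ is
\begin{equation}
K(t)=\int\frac{dk}{2\pi}\,\frac{|k|}{2}\,e^{-\sigma|k|^3t/2}
=\frac{\Gamma(2/3)}{6\pi}\Big(\frac2\sigma\Big)^{2/3}t^{-2/3}.
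\label{kernel}
\end{equation}

\section{Late stage of a spinodal decomposition}
\label{late}

At late times the walls are thin compared with the domains, and they move
according to the Mullins-Sekerka law~\cite{bray,pego}. Let $S_\tau$,
$\tau_w\le\tau\le\tau_1$, be a smooth solution of this law in a fixed torus or
smooth bounded domain $\Omega$. It consists of finitely many closed
hypersurfaces, away from the boundary, with normal velocity $v_0$. The physical
system occupies $L\Omega$, the physical time is $t=L^3\tau$, and
$t_w=L^3\tau_w$. The physical velocity is then $v\simeq v_0/L^2$.

We consider solutions of Eq.~(\ref{ch}) with the following properties, uniformly
in time as $L\to\infty$.

(H1) There are smooth walls $\Sigma_t$ such that $\Sigma_{L^3\tau}/L$ is within
$O(1/L)$ of $S_\tau$, in the $C^4$ sense in space and in $\tau$.

(H2) If $z$ is the signed distance to $\Sigma_t$, then $\phi-\theta(z)=O(1/L)$
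everywhere, and along each normal
\begin{equation}
\int_{|z|<\sqrt L}dz\;\theta\,\theta'^2\,(\phi-\theta)=O(L^{-2}).
\label{parity}
\end{equation}

These are the standard properties of the matched asymptotic
expansion~\cite{pego}. Its first correction $\phi_1$ solves
$(-\partial_z^2+3\theta^2-1)\phi_1=\mu+\kappa\theta'$, where $\mu$ and $\kappa$
are the chemical potential and the curvature at the wall. Hence $\phi_1$ is even
in $z$, which gives Eq.~(\ref{parity}). Alikakos, Bates and Chen~\cite{abc}
proved that, for any smooth Mullins-Sekerka solution in a smooth bounded domain,
the expansion can be built to all orders and approximates exact solutions of
Eq.~(\ref{ch}) to any prescribed power of $1/L$. So solutions obeying (H1) and
(H2) exist.

We also need the walls to move. For a point $Y\in\Omega$, let $\tau_i$ be the
times at which $Y\in S_\tau$, and $v_i$ the corresponding values of $v_0$.

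(H3) The velocity $v_0$ is nonzero almost everywhere on the moving wall. If
$d=2$, the function $\nu(Y)=\sum_i1/|v_i|$ satisfies
$\int\nu^{4/3}dY<\infty$.

If no point is crossed more than $n$ times, H\"older's inequality gives
$\int\nu^{4/3}dY\le n^{1/3}\int d\tau\int_{S_\tau}|v_0|^{-1/3}$. This is finite
when $v_0$ has only simple zeros along the wall, so changes of sign of the
velocity are allowed. An elementary example obeying (H3) is an annulus, or a
spherical shell, centered in a ball.

\medskip
{\bf Theorem.} {\it Assume (H1)--(H3), and let $\omega$ be a smooth function
with compact support in $(\tau_w,\tau_1)$. Put
$\mathcal M=\int d\tau\,\omega(\tau)M_{ag}(L^3\tau,t_w)$. Then
\begin{align}
\lim_{L\to\infty}L^{1/3}\mathcal M
&=\frac{A}{|\Omega|}\int d\tau\,\omega(\tau)\int_{S_\tau}|v_0|^{-1/3}ds,
&& d=2,\label{main2}\\
\lim_{L\to\infty}\frac{L}{\ln L}\,\mathcal M
&=\frac{\Xi(0)}{3\pi\sigma|\Omega|}\int d\tau\,\omega(\tau)\,|S_\tau|,
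&& d=3,\label{main3}
\end{align}
where $A=\int_0^\infty K(z)\,\Xi(z)\,dz>0$. For $d>3$, $\mathcal M=O(1/L)$, and
(H3) is not needed.}
\medskip

The amplitude can be evaluated in Fourier space, denoted by a tilde. We use
$\int_0^\infty z^{-2/3}\cos(qz)\,dz=\frac{\sqrt3}{2}\Gamma(\frac13)|q|^{-1/3}$
and $\Gamma(\frac13)\Gamma(\frac23)=2\pi/\sqrt3$, which give
\begin{equation}
A=\frac16\Big(\frac2\sigma\Big)^{2/3}\int\frac{dq}{2\pi}\,
\frac{\tilde\Theta(q)^2}{|q|^{1/3}},\qquad
\tilde\Theta(q)=\frac{\sqrt2\,\pi q}{\sinh(\pi q/\sqrt2)}\,\tilde\rho(q).
\end{equation}
Both amplitudes stay finite when the cutoff is removed, $\tilde\rho\to1$. In
that limit $\Xi(0)=\sigma$, and
$\int_0^\infty x^{5/3}\sinh^{-2}x\,dx=2^{-2/3}\Gamma(\frac83)\zeta(\frac53)$
yields
\begin{equation}
A=(2/3)^{1/3}\,\pi^{-5/3}\,\Gamma(8/3)\,\zeta(5/3)\simeq0.414 .
\end{equation}
In physical units, and averaged over an arbitrarily small fixed fraction of the
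age, the result then reads
\begin{equation}
M_{ag}\simeq\frac AV\int_{\Sigma_t}\frac{ds}{|v|^{1/3}}\quad(d=2),\qquad\qquad
M_{ag}\simeq\frac{\ln L}{3\pi}\,\frac{|\Sigma_t|}{V}\quad(d=3).
\label{physical}
\end{equation}

After a quench, domains also vanish or reconnect, and the theorem does not cover
these events. Suppose that they do not contribute at leading order, and that the
scaling hypothesis~\cite{bray} holds with $L\sim t^{1/3}$. The wall density is
then of order $1/L$, the velocities are of order $L^{-2}$, and
Eq.~(\ref{physical}) gives
\begin{equation}
M_{ag}(t,t_w)\sim t^{-1/9}\quad(d=2),\qquad\qquad
M_{ag}(t,t_w)\sim t^{-1/3}\ln t\quad(d=3),
\label{quench}
\end{equation}
at fixed $t/t_w>1$. The dependence on $t/t_w$ is determined as well, since
$t_w$ has dropped out of Eq.~(\ref{physical}).

\section{Analytical study of the domain-wall response}
\label{analytic}

We first subtract the bulk response, and bound what remains at each site $y$.
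We then compute the contribution of one passage of a wall through $y$, and
finally sum over sites. The sign $\lesssim$ denotes an inequality up to a
constant independent of $L$, $y$ and $t$.

\medskip
{\it 1. The bulk part.} For any function $p$, write $\bar p$ for its spatial
mean and $p^0=p-\bar p$. On functions of zero mean define
$(u,p)_{-1}=((-\nabla^2)^{-1}u,p)$, with norm $\|\cdot\|_{-1}$. Let
\[
B(u,p)=\int d^dx\,\big[\nabla u\cdot\nabla p+(3\phi^2-1)up\big],\qquad
U=3(1-\phi^2),
\]
so that $H=H_0-U$. Put $u=\psi-g^0$ and $f=Ug^0$. For $p$ of zero mean one has
$B(g^0,p)=(\rho_y-f,p)$, and Eq.~(\ref{lin}) becomes
\begin{equation}
(\dot u,p)_{-1}+B(u,p)=(f,p),\qquad u(t_w)=-g^0 .
\label{weak}
\end{equation}
We have $(\rho_y,u)=B(g^0,u)+(f,u)$ and $\bar g=O(L^{-d})$. Taking $p=g^0$ in
Eq.~(\ref{weak}) therefore gives
\begin{equation}
(\rho_y,\psi)-(\rho_y,g)=(f,u)+(f,g^0)-(\dot u,g^0)_{-1}+O(L^{-d}).
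\label{split}
\end{equation}
Multiplying $H_0g=\rho_y$ by $e^{2|x-y|}g$ and integrating shows that
$\|e^{|x-y|}g\|\lesssim1$. Poincar\'e's inequality then gives
$\|g^0\|_{-1}\lesssim L$.

\medskip
{\it 2. The linearized operator.} Let $(s,z)$ be normal coordinates in the layer
$|z|<2\delta L$, with $\delta$ small, and $J\,ds\,dz$ the volume element. The
Jacobian $J$ and the tangential metric differ from their values on the wall by
$O(|z|/L)$. The function $\kappa=\partial_z\ln J$ is $O(1/L)$, and
$\partial_z\kappa=O(L^{-2})$.

Take a smooth even cutoff $0\le\chi\le1$, equal to 1 on $[-1,1]$ and to 0
outside $[-2,2]$. The translation mode is
$\psi_0(z)=\theta'(z)\chi(z/\sqrt L)$. We decompose
\[
u=a(s)\psi_0(z)+u_\perp,\qquad \int dz\,u_\perp\psi_0=0\ \text{ for every }s,
\]
and define
\[
N=\|u\|_{-1},\qquad \E=\|\nabla a\|^2+\|u_\perp\|_{H^1}^2,\qquad
\E_r=\E+r^{-3}N^2 .
\]
Norms of $a$ are taken on the wall. Let $\|u\|_*$ be the largest $L^2$ norm of
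$u$ on a unit ball. Let $a_R$ be the angular mean of $a$ at geodesic distance
$R$ from a given point of the wall. Finally, let $\ell(r)$ be $r$, $\ln2r$ or
$1$ for $d=2$, $d=3$ or $d>3$ respectively.

\medskip
{\bf Lemma.} {\it For large $L$, any $u$ of zero mean, any $b(s)$ and
$1\le r\lesssim L$,
\begin{gather}
\Big|B(u,b\psi_0)-\sigma\int_{\Sigma_t}\nabla a\cdot\nabla b\,\Big|\lesssim
L^{-1}\big(\E^{1/2}+L^{-1}\|a\|\big)\|b\|_{H^1},\label{La}\\
\|a\|^2+\|u\|^2\lesssim r^2\E_r,\label{Lb}\\
B(u,u)\ge c\,\E-c'L^{-3}N^2,\label{Lc}\\
a_1^2+\|u\|_*^2\lesssim\ell(r)\,\E_r,\label{Ld}
\end{gather}
with constants $c,c'>0$.}
\medskip

Inequality (\ref{Lc}) is a form of Chen's spectral estimate~\cite{chen}. We
include a proof because the positive term $\E$ is needed.

{\it Proof.} Since $\nabla b\cdot\nabla\psi_0=0$, an integration by parts gives
\[
B(u,b\psi_0)=\int d^dx\,\psi_0\,\nabla u\cdot\nabla b+(u,b\,H\psi_0).
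\]
In the first term, replacing $J$ and the metric by their values on the wall
costs $O(L^{-1}\E^{1/2}\|\nabla b\|)$. By orthogonality, what is left is
$\int\psi_0^2dz\int\nabla a\cdot\nabla b$. Up to terms exponentially small in
$\sqrt L$, we have $\int\psi_0^2dz=\sigma$ and
\[
H\psi_0=-\kappa\theta''+3(\phi^2-\theta^2)\theta'=O(L^{-1}e^{-|z|}).
\]
Moreover $\int\psi_0(H\psi_0)J\,dz=O(L^{-2})$, because $\theta'\theta''$ is odd
and because of Eq.~(\ref{parity}). The second term is thus
$O(L^{-2}\|a\|\|b\|+L^{-1}\|u_\perp\|\|b\|)$. This proves (\ref{La}), without
using the zero mean of $u$.

For (\ref{Lb}) and (\ref{Ld}) it suffices to take $r\le\delta L$. Set
$w=a(s)\chi(z/r)$. Then $(a\psi_0,w)\gtrsim\|a\|^2$, while
$|(u,w)|\le N\|\nabla w\|$. Hence
\[
\|a\|^2\lesssim N\big(r^{1/2}\|\nabla a\|+r^{-1/2}\|a\|\big)
+r^{1/2}\|a\|\,\|u_\perp\|,
\]
and Young's inequality gives (\ref{Lb}).

For (\ref{Lc}), choose $\chi_1^2+\chi_2^2=1$, varying on the scale $\sqrt L$,
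with $\chi_1=1$ for $|z|\le2\sqrt L$ and $\chi_1=0$ for $|z|\ge4\sqrt L$. Then
\[
B(u_\perp,u_\perp)=\sum_jB(\chi_ju_\perp,\chi_ju_\perp)+O(\|u_\perp\|^2/L).
\]
On the support of $\chi_2$ we have $3\phi^2-1\ge1$. On that of $\chi_1$ we have
$J=1+O(L^{-1/2})$, and $\chi_1u_\perp$ is orthogonal to $\theta'$ up to
exponentially small terms. The operator $-\partial_z^2+3\theta^2-1$ has the
single zero mode $\theta'$, and the rest of its spectrum lies in
$[3/2,\infty)$. It follows that $B(u_\perp,u_\perp)\gtrsim\|u_\perp\|_{H^1}^2$.
Applying (\ref{La}) with $b=a$ to $a\psi_0$ and to $u_\perp$, we obtain
\[
B(u,u)\ge2c\,\E-c''L^{-2}\|a\|^2 .
\]
Now (\ref{Lb}), with $r$ a small enough multiple of $L$, gives (\ref{Lc}).

Lastly, Schwarz's inequality along the radii gives
$(a_R-a_{R'})^2\lesssim\|\nabla a\|^2\int_R^{R'}x^{2-d}dx$ for $R<R'$. Some
$R\in[r/2,r]$ has $a_R^2\lesssim r^{1-d}\|a\|^2$. With (\ref{Lb}) this yields
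\begin{equation}
a_r^2\lesssim r^{3-d}\E_r,
\label{ar}
\end{equation}
and then $a_1^2\lesssim\ell(r)\E_r$. Poincar\'e's inequality on a disc of fixed
radius completes (\ref{Ld}). \hfill$\square$

\medskip
{\it 3. Bounds at one site.} Let $z_y(t)$ be the signed distance from $y$ to the
wall, and put
\[
m(t)=e^{-|z_y(t)|/2},\qquad \T=\int dt\,m,\qquad Q^2=\sup_tN^2+\int dt\,\E .
\]
Times run from $t_w$ to $L^3\tau_1$. The quantity $\T$ measures how long the
walls stay near $y$. We split the source as
\[
f=f_0+f_1,\qquad f_0=U_0\,g,\qquad f_1=(U-U_0)g-\bar gU,\qquad
U_0=3\big(1-\theta(z)^2\big).
\]
By (H2), $U-U_0=O(1/L)$ and $\|U\|\lesssim L^{(d-1)/2}$. So (\ref{Lb}) and
(\ref{Ld}) with $r=L$ give $|(f_1,u)|\lesssim L^{-1/2}\E_L^{1/2}$, and
\begin{equation}
\int dt\,|(f_1,u)|\lesssim LQ .
\label{f1}
\end{equation}
The decay of $g$ and of $U_0$ gives $\|e^{|x-y|/2}f_0\|\lesssim m$, whence
$|(f_0,u)|\lesssim m\|u\|_*$. For a set of times $E$, let $\T_E=\int_Em\,dt$.
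Since $m\le1$, inequality (\ref{Ld}) implies
\begin{equation}
\int_Edt\,|(f_0,u)|\lesssim\ell(r)^{1/2}\big(\T_E^{1/2}+r^{-3/2}\T_E\big)Q .
\label{f0}
\end{equation}

Take now $p=u$ in Eq.~(\ref{weak}). The time interval has length $O(L^3)$, so
(\ref{Lc}) and Gronwall's lemma give $Q^2\lesssim L^2+\int dt\,|(f,u)|$. With
(\ref{f1}), and (\ref{f0}) for $r^3=1+\T$, we find
$Q^2\lesssim L^2+\ell(r)\T$.

The quantity to be computed is
\[
I(y)=\int dt\,\omega(t/L^3)\big[(\rho_y,\psi)-(\rho_y,g)\big],\qquad
\mathcal M=\frac1{L^3|\Omega|}\int_\Omega d^dY\,I(LY).
\]
In Eq.~(\ref{split}) we have $|(f,g^0)|\lesssim m+1/L$. The term containing
$\dot u$ contributes $O(LQ)$, after an integration by parts in time. Therefore
\begin{equation}
I(y)=\int dt\,\omega\,(f_0,u)+O(LQ+L^2+\T).
\label{Ired}
\end{equation}
Define $\Lambda=L^2\ell(L^{2/3})$, and let $\gamma=4/3$ for $d=2$ and $\gamma=1$
otherwise. The above bounds combine into
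\begin{equation}
|I(y)|+Q^2\lesssim\Lambda\,(1+\T/L^2)^\gamma .
\label{dom}
\end{equation}

\medskip
{\it 4. Reduction to single passages.} In steps 4 to 6 we have $d=2$ or $3$. By
Sard's theorem, almost every $Y\in\Omega$ is crossed finitely many times, always
with $v_i\neq0$, and not at $\tau_w$ or $\tau_1$. Fix such a point and put
$y=LY$. Constants may now depend on $Y$, on the test functions and on the time
windows.

By (H1), $\Sigma_t$ crosses $y$ at times $t_i=L^3\tau_i+O(L^2)$, and
$|z_y(t)|\gtrsim L^{-2}\min_i|t-t_i|$. Hence $\T\lesssim L^2$ and
$Q^2\lesssim\Lambda$, and the error in Eq.~(\ref{Ired}) is $o(\Lambda)$. From
now on
\[
r=L^{2/3},\qquad t=t_i+L^2\lambda,\qquad P(\lambda)=\Theta(v_i\lambda).
\]
By (\ref{f0}), the times outside the windows $|\lambda|\le\lambda_0$ contribute
to $I/\Lambda$ an amount exponentially small in $\lambda_0$, uniformly in $L$.
Inside a window, $\Theta(z_y)\to P$ uniformly, and
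\begin{equation}
\int d\lambda\,\E_r\lesssim\ell(r).
\label{window}
\end{equation}

Place the origin $s=0$ at the foot of the normal through $y$. Since
$H_0\psi_0=U_0\psi_0+O(1/L)$,
\begin{equation}
(f_0,\psi_0)=(\rho_y,\psi_0)+O(1/L)=\Theta(z_y)+O(1/L).
\label{force}
\end{equation}
The norm of $a-a_1$ on a disc of radius $R\le\delta L$ is at most a power of $R$
times $\|\nabla a\|$, and $f_0$ decays exponentially away from $y$. Thus
\begin{equation}
(f_0,u)=a_1\,\Theta(z_y)+O(\E_r^{1/2}).
\label{read}
\end{equation}
By (\ref{Ld}) and (\ref{window}), $a_1/\ell(r)$ is bounded in $L^2(d\lambda)$ on
each window. It only remains to find its weak limit.

\medskip
{\it 5. One passage in $d=2$.} Let $s$ be the arclength, and
$\Phi=(-\nabla^2)^{-1}u$. With $x_1=s/r$ and $x_2=z/r$, define
\[
\alpha_L(x_1,\lambda)=a/r,\qquad
\Pi_L(x_1,x_2,\lambda)=(\Phi-\Phi_0)/r^2,
\]
where $\Phi_0(t)$ is the mean of $\Phi$ over $|s|,|z|<r$. By (\ref{Lb}) and
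(\ref{window}), $\alpha_L$ is bounded in $L^2(d\lambda;H^1)$ on each window.
Since $\|\nabla\Phi\|^2=N^2\lesssim r^4$, the gradient of $\Pi_L$ is bounded in
$L^2$, with a bound that is the same for all $\lambda$. Along a subsequence
there are therefore local weak limits $\alpha$ and $\Pi$, defined for all real
$\lambda$. They satisfy $\alpha(\cdot,\lambda)\in H^1(\mathbb R)$ and
$\sup_\lambda\|\nabla\Pi\|_{L^2(\mathbb R^2)}<\infty$.

Test $-\nabla^2\Phi=u$ against a smooth compactly supported function of
$(x_1,x_2,\lambda)$, and divide by $r^2$. The part $u_\perp$ contributes
$O(r^{-1}\|u_\perp\|)$, which is $O(r^{-1/2})$ after integration over $\lambda$.
Since $\int\psi_0\,dz\to2$, the limit is $-\nabla^2\Pi=2\alpha\,\delta(x_2)$.
Fourier transforming in $x_1$, we get for $k\ne0$
\begin{equation}
\tilde\Pi=\frac{\tilde\alpha}{|k|}\,e^{-|kx_2|},\qquad
\sup_\lambda\int dk\,\frac{|\tilde\alpha|^2}{|k|}<\infty .
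\label{poisson}
\end{equation}

Next take $p=\beta(s/r,\lambda)\psi_0(z)$ in Eq.~(\ref{weak}), where $\beta$ is
smooth, has compact support and obeys $\int\beta\,dx_1=0$. This $p$ has exactly
zero mean, because $J-1$ is linear in $z$ and $\psi_0$ is even. We integrate over
$\lambda$ and treat the three terms in turn.

By (\ref{La}) and (\ref{Lb}),
\[
B(u,p)=\sigma\int dx_1\,\partial_1\alpha_L\,\partial_1\beta
+O(L^{-1}r^{1/2}\E_r^{1/2}),
\]
and the error integrates to $O(r/L)$. By Eq.~(\ref{force}),
$(f,p)\to\beta(0,\lambda)P(\lambda)$, the part $f_1$ being $O(1/L)$. The first
term of Eq.~(\ref{weak}) becomes $-\int d\lambda\,(\Phi-\Phi_0,\dot p)$. At a
fixed point of space, $\dot z=-v(s,t)$ and $\dot s$ are $O(L^{-2})$, and
\[
(\Phi-\Phi_0,\dot p)=\int dx_1\,dz\,J\,\Pi_L(x_1,z/r,\lambda)
\Big[\psi_0\,\partial_\lambda\beta+\frac{L^2\dot s}{r}\,\psi_0\,\partial_1\beta
-L^2v\,\beta\,\psi_0'\Big].
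\]
The gradient bound allows us to replace $z/r$ by $0$ in $\Pi_L$, at a cost
$O(r^{-1/2})$, and $J$ may be replaced by 1. The second term in the bracket is
$O(1/r)$, and the third has zero integral over $z$. The limit of
Eq.~(\ref{weak}) is therefore
\[
\int d\lambda\,dx_1\,\big[-2\,\Pi(x_1,0,\lambda)\,\partial_\lambda\beta
+\sigma\,\partial_1\alpha\,\partial_1\beta\big]
=\int d\lambda\,P(\lambda)\,\beta(0,\lambda).
\]
Together with Eq.~(\ref{poisson}), it says that for $k\neq0$
\begin{equation}
\partial_\lambda\tilde\alpha=-\frac\sigma2|k|^3\tilde\alpha+\frac{|k|}2P(\lambda).
\end{equation}

Nonzero solutions of the homogeneous equation grow exponentially as
$\lambda\to-\infty$, so the bound in (\ref{poisson}) excludes them. This is the
point at which the memory of $t_w$, and of earlier passages, is lost. There is
no singular part at $k=0$, since $\alpha\in L^2$. The limit is thus unique, and
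\[
\alpha(0,\lambda)=\int_0^\infty d\lambda'\,K(\lambda')P(\lambda-\lambda').
\]
As $a_1=a(0)+O(\E^{1/2})$, this is also the weak limit of $a_1/r$. By
Eq.~(\ref{read}), as $\lambda_0\to\infty$ the passage contributes to $I/\Lambda$
the weight $\omega(\tau_i)$ times
\begin{equation}
\int d\lambda\,P(\lambda)\,\alpha(0,\lambda)
=\frac1{|v_i|}\int_0^\infty d\lambda'\,K(\lambda')\,\Xi(|v_i|\lambda')
=\frac{A}{|v_i|^{4/3}} .
\label{pass2}
\end{equation}

\medskip
{\it 6. One passage in $d=3$.} Let $|s|$ be the geodesic distance to the origin,
and
\[
G(s)=\frac1{2\pi\sigma}\ln\frac{r}{\max(|s|,1)}\quad\text{for }|s|\le r,
\]
with $G=0$ elsewhere. Then $\|G\|_{H^1}\lesssim r$ and
$\|G\|_{L^{4/3}}\lesssim r^{3/2}$. We put $p=\beta(\lambda)G\psi_0$, with
$\beta$ smooth and of compact support, and use $p^0$ in Eq.~(\ref{weak}).

In geodesic polar coordinates,
$\sigma\int\nabla a\cdot\nabla G=a_1-a_r+O(r^2L^{-2}\|\nabla a\|)$. By
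(\ref{La}), (\ref{Lb}) and (\ref{ar}),
\[
B(u,p)=\beta\,a_1+O(\E_r^{1/2}).
\]
The mean $\bar p$ is $O(r^2/L^3)$. Hence $B(u,\bar p)=-\bar p\,(U,u)$ is
$O(\E_r^{1/2})$ too, because $\|U\|\lesssim L$ and
$\|u\|\lesssim r\E_r^{1/2}$. Equation~(\ref{force}) and the decay of $f_0$ give
\[
(f,p^0)=\beta\,\Theta(z_y)\,\frac{\ln r}{2\pi\sigma}+O(1).
\]
For the time derivative we use the scale-invariant trace inequality: if $w$ has
zero mean, its $L^4$ norm on a surface of constant $z$ is
$\lesssim\|\nabla w\|$. Now $\dot\beta$, $\dot z$ and $\dot G$ are all
$O(L^{-2})$, and $\dot G$ vanishes for $|s|>r$. By duality
$\|\dot p^0\|_{-1}\lesssim L^{-2}r^{3/2}=r^{-3/2}$, so that
$|(u,\dot p^0)_{-1}|\lesssim\E_r^{1/2}$.

Integrating Eq.~(\ref{weak}) over $\lambda$ and using (\ref{window}), we obtain
\[
\int d\lambda\,\beta\,a_1=\frac{\ln r}{2\pi\sigma}\int d\lambda\,\beta\,
\Theta(z_y)+O(\sqrt{\ln L}).
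\]
So $a_1/\ell(r)$ tends weakly to $P/2\pi\sigma$. The passage contributes to
$I/\Lambda$ the weight $\omega(\tau_i)$ times
\begin{equation}
\frac1{2\pi\sigma}\int d\lambda\,P^2=\frac{\Xi(0)}{2\pi\sigma|v_i|}.
\label{pass3}
\end{equation}

\medskip
{\it 7. Sum over sites.} The area formula states that, for any $W\ge0$ defined
on the moving wall,
\begin{equation}
\int_\Omega d^dY\sum_iW(Y,\tau_i)=\int d\tau\int_{S_\tau}ds\,|v_0|\,W .
\label{area}
\end{equation}
Under (H3), $\nu$ is therefore the density of the finite measure obtained by
projecting $d\tau\,ds$ on $\Omega$. Keeping only a patch of radius $1/L$ around
the point of $S_\tau$ closest to $Y$, we see from (H1) that
$m\lesssim L^{d-1}\int_{S_\tau}ds\,e^{-L|Y-s|/2}$. Consequently
\begin{equation}
\frac{\T(LY)}{L^2}\lesssim\int d\tau\int_{S_\tau}ds\,L^de^{-L|Y-s|/2}
=\int d^dY'\,L^de^{-L|Y-Y'|/2}\,\nu(Y').
\label{conv}
\end{equation}

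For $d=2$ and $3$ we have $\nu\in L^\gamma$, so the right-hand side converges in
$L^\gamma$. By (\ref{dom}), the functions $I(LY)/\Lambda$ are then uniformly
integrable. We have found their limit for almost every $Y$, and Vitali's theorem
allows us to integrate it. Equations (\ref{pass2}) and (\ref{area}), with
$\Lambda=L^{8/3}$, give Eq.~(\ref{main2}). Equations (\ref{pass3}) and
(\ref{area}), with $\Lambda\simeq\frac23L^2\ln L$, give Eq.~(\ref{main3}).

For $d>3$, the inequality in (\ref{conv}) gives $\int\T\,d^dY\lesssim L^2$
without (H3). Then (\ref{dom}) yields $\mathcal M=O(1/L)$. The theorem is
proved. \hfill$\square$

\section{Length scales, thermal noise and simulations}
\label{discussion}

The three regimes have a simple reading in terms of capillary waves. A wave with
tangential wave-vector $k$ has the static susceptibility $1/\sigma k^2$, and
needs a time of order $k^{-3}$ to reach it. The force on the wall is renewed
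after a time $1/|v|$. Only the waves with $k>k_*\sim|v|^{1/3}\sim L^{-2/3}$ can
follow the field, so that
\begin{equation}
M_{ag}\sim\frac1L\int_{k_*}^{1}\frac{d^{d-1}k}{k^2}.
\end{equation}
The argument of Ref.~\cite{bbk} leads instead to an integral over $d$ components
of $k$, starting at $1/L$. The normal component, however, meets no elastic
restoring force. The argument of Ref.~\cite{cclz} uses the roughness that a wall
would acquire over the whole time $t$, whereas the wall stays at a given site
only for a time $t^{2/3}$.

At a temperature $T>0$ the wall also leaves a site by fluctuating. We have no
proof for the full field equation in that case, but the effect can be computed
in the capillary-wave model of a wall in $d=2$. Write
$\phi=\theta(z-vt-Z(s,t))$, and take
\[
\partial_t\tilde Z=\tfrac12|k|\big(-\sigma k^2\tilde Z+\tilde{\mathcal F}\big)
+\text{thermal noise},\qquad
\mathcal F=-\int dz\,\theta'(z-vt-Z)\,h .
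\]
For $h=0$, the increment $\Delta Z$ at fixed $s$ over a time $t$ is gaussian. Its
variance is $w^2=2T\int_0^tK=Dt^{1/3}$, with
$D=\pi^{-1}\Gamma(\frac23)(2/\sigma)^{2/3}T\simeq0.71\,T$. To first order in a
field uncorrelated along the wall, the response per unit length is
\begin{equation}
\int_0^\infty dt\,K(t)\,\langle\Xi(vt+\Delta Z)\rangle .
\label{thermal}
\end{equation}
For $D|v|^{-1/3}\ll1$ this is $A|v|^{-1/3}$, as in the theorem. In the opposite
limit $\Xi$ acts as $4\delta(z)$. Using $K\,dt=w\,dw/T$, Eq.~(\ref{thermal})
becomes
\begin{equation}
\frac{4}{\sqrt{2\pi}\,T}\int_0^\infty dw\,e^{-v^2w^{10}/2D^6}
=\frac{4\,\Gamma(11/10)}{\sqrt{2\pi}\,T}\Big(\frac{2D^6}{v^2}\Big)^{1/10}.
\end{equation}
The model thus predicts a crossover, at $L\sim T^{-3/2}$, from $L^{-1/3}$ to
$T^{-2/5}L^{-3/5}$, that is from $t^{-1/9}$ to $t^{-1/5}$.

The simulation of Ref.~\cite{bbk} was run at $T=0.1$. There $w^2$ at the time
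$1/|v|$ is smaller than the variance $\pi^2/3$ of $\Xi$ as long as
$|v|\gtrsim10^{-5}$, so the zero-temperature law is the relevant one. Its authors
report that the excess response falls by a factor $1.36$ while $L$ grows by a
factor $2.51$. If the plateaus are read at a fixed $t/t_w$,
Eq.~(\ref{quench}) gives $2.51^{1/3}=1.36$, whereas the law $L^{-1/2}$ gives
$1.58$.

On the other hand, the zero-temperature simulation of Ref.~\cite{cclz} gave a
fitted exponent $0.17$, against our $1/9$. A correction of order $1/L$ is
smaller than the leading term only by a factor $t^{-2/9}$. It would produce that
exponent if it carried a quarter of the signal, but we have not computed it.
Neither comparison is therefore decisive. A sharper test is to measure the wall
velocities together with $M_{ag}$, since Eq.~(\ref{physical}) has no adjustable
parameter.

\section{Conclusion}

We have obtained the leading domain-wall response of the Cahn-Hilliard equation,
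with its amplitude, in both physical dimensions. The result is a theorem at zero
temperature, for smooth walls and after an average over a small fraction of the
age. Its extension to a quench rests on the scaling hypothesis and on the neglect
of topological events. For either of the earlier two-dimensional laws to hold,
those events would have to cancel the positive term (\ref{main2}) at leading
order.

The response vanishes at long times, as expected for coarsening, but in $d=2$ it
does so very slowly: under the law $t^{-1/9}$, halving it takes a factor $512$ in
time. This large response is independent of $t_w$, as was argued for
non-conserved systems in Ref.~\cite{hpp}. It is built up during the last
$t^{2/3}$ units of time, a vanishing fraction of the age. A large and nearly
constant excess susceptibility is therefore not, by itself, evidence of the
long-term memory of a glass.

\end{document}
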